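# Spin Hall angle of Λ hyperons in hadronic matter: the roles of skew scattering, phase shifts and baryon diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

Calculations of the baryonic spin Hall effect (SHE) at beam energy scan energies use a local-equilibrium formula, which baryon diffusion affects only through the hydrodynamic profiles. We show that hadronic matter has a second SHE term at first order in gradients. It is proportional to the diffusion current itself and dominates when the matter is dilute. For a heavy hyperon in a meson gas we derive $\mathbf P=\theta\,\mathbf p\times\nabla_p\ln f$, valid at any velocity, with the spin Hall angle $\theta$ given in closed form by the phase shifts. For arbitrary masses we obtain an exact sum rule and a lower bound on $|\theta|$. The new term multiplies the usual SHE by $1+r$, where $r$ is proportional to the diffusion coefficient and independent of the initial condition. It requires neither parity violation nor a chiral imbalance. We also give the corresponding Cooper-Frye term and its contribution to the global polarization of $\Lambda$ and $\overline\Lambda$.

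## I. Introduction

Hyperons from non-central heavy-ion collisions are polarized, both globally [1] and as a function of the azimuthal angle [2]. The global signal is attributed to vorticity [3]. In local equilibrium, the shear tensor [4] and the gradient of $\mu/T$ [5] also polarize the spin. The latter is the baryonic SHE, which grows toward low collision energies.

Wu, Yi, Qin and Pu [6] studied the SHE at 7.7–62.4 GeV and found that it depends strongly on the initial condition. They also found that baryon diffusion changes the polarization $P^z$ along the beam, while the out-of-plane polarization $P^y$ hardly responds. Their spin formula contains no transport coefficient, so diffusion acts only by reshaping the fields at freeze-out. Later work has extended the calculation to other hyperons [7], clarified the role of the hypersurface [8], and treated Gubser flow analytically [9].

Collisions have been included in several ways. Fang and Pu [10] obtained first-order corrections from tree-level scattering and found them independent of the coupling. Buzzegoli [11] concluded that, apart from gradients of the spin potential, first-order dissipative polarization requires parity violation or a chiral imbalance. Pion–hyperon scattering has been studied as a source of spin *relaxation* [12,13].

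Scattering can also create polarization. This mechanism, skew scattering, gives the extrinsic SHE in solids [14] and is known in nonrelativistic gases with spin [15]. Barros and Hama [16] used final-state pion scattering to polarize hyperons, and Liu and Tu [17] related the polarization acquired in hyperon production to the global signal. The mechanism is therefore not ours. To our knowledge, the resulting SHE coefficient of a relativistic hadron gas has not been derived.

In this paper we derive it. The main results are the polarization law (18), the finite-mass relations (21)–(24), and the diffusion dependence (27)–(30). They supply the leading term of the SHE in the density expansion, which is absent from the formula of Ref. [6].

The paper is organized as follows. Section II sets up the kinetic framework. Section III treats the local polarization, finite masses, baryon diffusion and the global polarization. Section IV contains our conclusions.

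## II. Kinetic framework

We consider dilute spin-1/2 hyperons of mass $M$ in a gas of spinless mesons of degeneracy $d$. The mesons are in local equilibrium at zero chemical potential, with temperature $T$ and velocity $u^\mu$. We use Boltzmann statistics, $\hbar=1$ and $\epsilon^{0123}=1$. The hyperon energy and momentum in the fluid frame are $E$ and $\mathbf p$.

### A. Scattering amplitude

Primes denote the state before a collision. In the center-of-mass (CM) frame the hyperon has energy $E_*$ and scatters from $\mathbf q'$ to $\mathbf q$ through the angle $\vartheta$. The general parity-conserving amplitude is

$$\mathcal A=a+ib\,\boldsymbol\sigma\cdot\mathbf n,\qquad \mathbf n=\frac{\mathbf q'\times\mathbf q}{|\mathbf q'\times\mathbf q|}.\tag{1}$$

In terms of the partial waves $f_{l\pm}=e^{i\delta_{l\pm}}\sin\delta_{l\pm}/q$,

$$a=\sum_l(2l+1)a_lP_l,\qquad b=\sin\vartheta\sum_l d_lP_l',\tag{2}$$

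where $(2l+1)a_l=(l+1)f_{l+}+lf_{l-}$ and $d_l=f_{l+}-f_{l-}$.

Let $\sigma_0=|a|^2+|b|^2$ and $w=2\,\mathrm{Im}(ab^*)$, so that $w/\sigma_0$ is the analyzing power. The Pauli algebra gives

$$\begin{aligned}\mathcal A(h+\boldsymbol\sigma\cdot\boldsymbol\Psi)\mathcal A^\dagger&=\sigma_0h+w\,\mathbf n\cdot\boldsymbol\Psi+\boldsymbol\sigma\cdot(wh\,\mathbf n+R\boldsymbol\Psi),\\ R\boldsymbol\Psi&=(|a|^2-|b|^2)\boldsymbol\Psi+2|b|^2\mathbf n(\mathbf n\cdot\boldsymbol\Psi)+2\,\mathrm{Re}(ab^*)\,\boldsymbol\Psi\times\mathbf n.\end{aligned}\tag{3}$$

We need three cross sections,

$$\sigma_{\rm sk}=\int d\Omega\,w\sin\vartheta,\qquad \sigma_b=\int d\Omega\,|b|^2,\qquad \sigma_{\rm tr}=\int d\Omega\,\sigma_0(1-\cos\vartheta).\tag{4}$$

The identity $(2l+1)\sin^2\vartheta\,P_l'=l(l+1)(P_{l-1}-P_{l+1})$ and orthogonality yield

$$\sigma_{\rm sk}=8\pi\sum_{l\ge1}\frac{l(l+1)}{2l+1}\,\mathrm{Im}\big[(a_{l-1}-a_{l+1})d_l^*\big],\qquad \sigma_b=4\pi\sum_{l\ge1}\frac{l(l+1)}{2l+1}|d_l|^2.\tag{5}$$

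In the Born approximation, or for a single resonance, $a$ and $b$ have a common phase and $w=0$. Calculations based on such amplitudes do not contain the effect derived below.

### B. Kinetic equation

The spin density matrix obeys the Waldmann–Snider equation [18],

$$\frac{p\cdot\partial}{M}\rho=d\int\frac{d^3k}{(2\pi)^3\omega}\frac{q\sqrt s}{M}\int d\Omega'\Big[e^{-u\cdot k'/T}\mathcal A\rho(p')\mathcal A^\dagger-e^{-u\cdot k/T}\sigma_0\rho(p)\Big].\tag{6}$$

Here $k=(\omega,\mathbf k)$ is the meson momentum, and spins inside the integral are quantized in the CM frame. There is no mean-field precession because the forward amplitude is spin independent.

Write $\rho=f_0(h+\boldsymbol\sigma\cdot\boldsymbol\Psi)$ with $f_0=e^{\alpha-E/T}$, where $\alpha$ is the hyperon chemical potential over $T$. The distribution is $f=f_0h$ and the polarization is $\mathbf P=\boldsymbol\Psi/h$. Define

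$$\langle\!\langle O\rangle\!\rangle=d\int\frac{d^3k}{(2\pi)^3\omega}\frac{q\sqrt s}{M}e^{-u\cdot k/T}\int d\Omega'\,O.\tag{7}$$

Energy-momentum conservation and Eq. (3) turn Eq. (6) into

$$\frac{p\cdot\partial f}{Mf_0}=\langle\!\langle\sigma_0(h'-h)\rangle\!\rangle-K^T\boldsymbol\Psi,\qquad \frac{p\cdot\partial(f\mathbf P)}{Mf_0}=Kh-L\boldsymbol\Psi,\tag{8}$$

with

$$Kh=\langle\!\langle w\,\mathbf n\,h'\rangle\!\rangle,\qquad K^T\boldsymbol\Psi=-\langle\!\langle w\,\mathbf n\cdot\boldsymbol\Psi'\rangle\!\rangle,\qquad L\boldsymbol\Psi=\langle\!\langle\sigma_0\boldsymbol\Psi-R\boldsymbol\Psi'\rangle\!\rangle.\tag{9}$$

We use the scalar product $(O_1,O_2)=\int d^3p\,(f_0/E)\,O_1\cdot O_2$. Exchanging the initial and final states preserves the collision measure and sends $\mathbf n\to-\mathbf n$ and $R\to R^T$. Hence $K^T$ is the adjoint of $K$, and $L$ is symmetric.

The same exchange turns the integrand of $(\boldsymbol\Psi,L\boldsymbol\Psi)$ into $\frac14\mathrm{Tr}\,|\mathcal A\,\boldsymbol\sigma\cdot\boldsymbol\Psi'-\boldsymbol\sigma\cdot\boldsymbol\Psi\,\mathcal A|^2$. With $\boldsymbol\Delta=\boldsymbol\Psi'-\boldsymbol\Psi$ and $\boldsymbol\Sigma=\boldsymbol\Psi'+\boldsymbol\Psi$,

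$$(\boldsymbol\Psi,L\boldsymbol\Psi)=\frac12\int\frac{d^3p}{E}f_0\,\big\langle\!\big\langle\,|b|^2(\mathbf n\cdot\boldsymbol\Delta)^2+|a\boldsymbol\Delta-b\,\mathbf n\times\boldsymbol\Sigma|^2\,\big\rangle\!\big\rangle.\tag{10}$$

Where $w\ne0$, this integrand vanishes only if $\boldsymbol\Delta=0$ and $\boldsymbol\Psi\parallel\mathbf n$. Since $\mathbf n$ sweeps a circle, $L$ is positive definite whenever $w$ is nonzero on an open set of energies and angles.

### C. Spin polarization

In the fluid frame, the SHE and shear terms of Ref. [6] are

$$\mathbf P_{\rm chem}=-\frac{\mathbf p\times\nabla\alpha}{2ME},\qquad \mathbf P_{\rm shear}=-\frac{\mathbf p\times(\varsigma\mathbf p)}{2MET},\tag{11}$$

where $\varsigma_{ij}$ is the symmetric traceless velocity gradient. They are of order $\hbar\partial$ and do not depend on the collision rate.

Equation (6) describes the order $\hbar^0$. Put $h=1+\phi$ and work to first order in gradients. The left side of the second equation in (8) is then of second order, so

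$$L\boldsymbol\Psi=K\phi.\tag{12}$$

If the meson density is multiplied by $\zeta$, every collision operator is multiplied by $\zeta$, and both $\phi$ and $\boldsymbol\Psi$ scale as $1/\zeta$. A nonzero solution of Eq. (12) therefore dominates Eq. (11) in a sufficiently dilute gas. At first order in gradients the two contributions add.

## III. Results

### A. Local polarization and SHE

At fixed $\mathbf q$ and $\vartheta$, write $\mathbf q'=\mathbf q\cos\vartheta+q\,\mathbf e\sin\vartheta$ with a unit vector $\mathbf e\perp\mathbf q$. Then $\mathbf n=\mathbf e\times\hat{\mathbf q}$, and the average over $\mathbf e$ gives

$$\int d\Omega'\,w\,\mathbf n=0,\qquad \int d\Omega'\,w\,n_iq'_j=\tfrac12\sigma_{\rm sk}\,\epsilon_{ijl}q_l.\tag{13}$$

First let $h$ be linear in the four-momentum, so that $h'=h+(\mathbf q'-\mathbf q)\cdot\mathbf G$. The angular integral in $Kh$ equals $\frac12\sigma_{\rm sk}\mathbf G\times\mathbf q$. This vector is transverse to $\mathbf q$ and is unchanged by the boost to the hyperon rest frame.

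In that frame $\mathbf q=-(M/\sqrt s)\mathbf k$, $s=M^2+m^2+2M\omega$ with $m$ the meson mass, and $u\cdot k=(E\omega+\mathbf p\cdot\mathbf k)/M$. Define

$$I_\ell[O]=\frac{d}{2\pi^2}\int_0^\infty dk\,\frac{k^3}{\omega}\,e^{-E\omega/MT}\,i_\ell(z)\,O,\qquad z=\frac{pk}{MT},\tag{14}$$

where $i_\ell$ are the modified spherical Bessel functions. The angular average of $\hat{\mathbf k}\,e^{-z\hat{\mathbf p}\cdot\hat{\mathbf k}}$ is $-\hat{\mathbf p}\,i_1(z)$. The part of $\mathbf G$ transverse to $\mathbf p$ is the same in the rest frame and the fluid frame. Thus

$$Kh=\lambda(E)\,\mathbf p\times\nabla_ph,\qquad \lambda(E)=-\frac{1}{2p}\,I_1\!\Big[\frac{M}{\sqrt s}\,k\,\sigma_{\rm sk}\Big].\tag{15}$$

For linear $h$ this is exact at any mass.

We now expand in the recoil, as in heavy-quark transport [19]. We take $M$ large at fixed velocity and assume that $h$ and $\boldsymbol\Psi$ vary slowly on the scale $k$. At leading order Eq. (15) then holds for any such $h$, with $\sqrt s=M$ and $q=k$.

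In $L$ we may set $\boldsymbol\Psi'=\boldsymbol\Psi$. The last term of $R$ averages to zero, and $n_in_j$ averages to $(\delta_{ij}-\hat k_i\hat k_j)/2$. Hence $L$ reduces to the matrix $\hat\Gamma_{ij}=\langle\!\langle|b|^2(\delta_{ij}+\hat k_i\hat k_j)\rangle\!\rangle$. Its eigenvalue transverse to $\mathbf p$ is

$$\Gamma_\perp=I_0[\sigma_b]+I_1[\sigma_b/z].\tag{16}$$

Since $\mathbf p\times\nabla_pf_0=0$, the spin equation becomes

$$\frac{p\cdot\partial}{M}(f\mathbf P)=-\hat\Gamma f\mathbf P+\lambda\,\mathbf p\times\nabla_pf.\tag{17}$$

Suppose that $f$ and the medium change little along the hyperon's path during a proper time $1/\Gamma_\perp$. The solution then relaxes to

$$\boxed{\ \mathbf P_{\rm skew}=\theta(E)\,\mathbf p\times\nabla_p\ln f,\qquad \theta(E)=-\frac{I_1[k\,\sigma_{\rm sk}]}{2p\,\big(I_0[\sigma_b]+I_1[\sigma_b/z]\big)}\ }\tag{18}$$

The hyperons need not be near equilibrium. For thermal momentum scales, the neglected terms are of relative order $k/M$ and $k^2/MT$.

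For slow hyperons, $i_1(z)\to z/3$ gives

$$\theta=-\frac{I_0[k^2\sigma_{\rm sk}]}{8MT\,I_0[\sigma_b]},\qquad \frac1{\tau_s}=\frac43I_0[\sigma_b],\tag{19}$$

where $\tau_s$ is the spin relaxation time. The angle $\theta$ does not depend on the meson density. By charge conjugation it is the same for $\Lambda$ and $\overline\Lambda$ in a pion gas.

### B. Finite hyperon mass

The effect does not rely on the recoil expansion. Consider any dipole deformation $\phi=g(E)\,\mathbf p\cdot\mathbf X$, and let $\boldsymbol\psi=\mathbf p\times\mathbf X$. This is the only axial vector linear in $\mathbf X$. Therefore $L\boldsymbol\psi=\Gamma(E)\boldsymbol\psi$, and the solution of Eq. (12) has the form $\boldsymbol\Psi=\theta(E)g(E)\boldsymbol\psi$. This defines $\theta$ at finite mass, where it may depend on the shape of $g$.

The four-vector corresponding to $\boldsymbol\psi$ has the form of a Lorentz force. In the CM frame it is $(\mathbf q\cdot\mathbf Y,\ E_*\mathbf Y+\mathbf q\times\mathbf Z)$. The vectors $\mathbf Y$ and $\mathbf Z$ transform as electric and magnetic fields, and equal $0$ and $\mathbf X$ in the fluid frame. The spin vector entering Eq. (9) is

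$$\boldsymbol\psi=\mathbf q\times\mathbf Z+E_*\mathbf Y-(E_*-M)\,\hat{\mathbf q}\,(\hat{\mathbf q}\cdot\mathbf Y).\tag{20}$$

Equation (13) gives $\int d\Omega'\,w\,\mathbf n\cdot\boldsymbol\psi'=\sigma_{\rm sk}\,\mathbf q\cdot\mathbf Z$. The component of $\mathbf Z$ along a boost is invariant, so the steps leading to Eq. (15) give $K^T\boldsymbol\psi=2\lambda\,\mathbf p\cdot\mathbf X$.

Taking the scalar product of Eq. (12) with $\boldsymbol\psi$ gives $(L\boldsymbol\psi,\boldsymbol\Psi)=(K^T\boldsymbol\psi,\phi)$. After the angular integration, this is the exact sum rule

$$\int_0^\infty dp\,\frac{p^4}{E}\,f_0\,g\,\big(\Gamma\theta-\lambda\big)=0.\tag{21}$$

If $\sigma_{\rm sk}$ is nonzero and has one sign, so does $\lambda$. Every deformation with $g>0$ then produces a nonzero polarization, for any masses.

For a drifting gas, $g=1$, the $\Gamma$-weighted mean of $\theta(E)$ is $\bar\theta=(\boldsymbol\psi,K\phi)/(\boldsymbol\psi,L\boldsymbol\psi)$. We now evaluate it in closed form.

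**Measure.** Let $\gamma$ be the Lorentz factor of the CM frame in the fluid, and let $y=\sqrt s/T$. The collision measure is proportional to $ds\,q^2\sqrt s\,K_1(y)$, with isotropic $\mathbf q$ and $\mathbf q'$. Here $K_1$ and $K_2$ are modified Bessel functions. At fixed $s$,

$$\langle\gamma\rangle=\frac{K_2}{K_1},\qquad \langle\gamma^2-1\rangle=\frac{3K_2}{yK_1}.$$

Let $\mathbf X_*$ be the spatial part of the four-vector $(0,\mathbf X)$ in the CM frame. The boost gives $\mathbf Z\cdot\mathbf X_*=\gamma X^2$ and $Z^2=X^2+Y^2$. The average of $Y^2$ over the boost direction is $\frac23(\gamma^2-1)X^2$.

**Numerator.** By Eq. (13) the integrand is $\frac12\sigma_{\rm sk}\,\boldsymbol\psi\cdot(\mathbf X_*\times\mathbf q)$. Its average over $\hat{\mathbf q}$ is $-\frac13q^2\sigma_{\rm sk}\gamma X^2$.

**Denominator.** Put $\hat s=\sin(\vartheta/2)$ and $\hat c=\cos(\vartheta/2)$. Choose axes with $\mathbf q=q(\hat s,0,\hat c)$ and $\mathbf q'=q(-\hat s,0,\hat c)$, so that $\mathbf n=\hat{\mathbf y}$. Equation (20) gives $\mathbf n\cdot\boldsymbol\Delta=2q\hat sZ_z$ and

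$$a\boldsymbol\Delta-b\,\mathbf n\times\boldsymbol\Sigma=\Big((A_1-A_2)Y_z,\ \ 2qa\hat sZ_z,\ \ (A_1+A_2)Y_x-2q(a\hat s+b\hat c)Z_y\Big),$$

where $A_1=(E_*-M)(a\sin\vartheta+b\cos\vartheta)$ and $A_2=(E_*+M)b$.

Insert these expressions in Eq. (10) and average over the orientation of the axes. The cross terms vanish, leaving $\frac23q^2\sigma_ZZ^2+\frac13\sigma_YY^2$, with

$$\sigma_Z=\int d\Omega\,\big(\hat s^2\sigma_0+|a\hat s+b\hat c|^2\big),\qquad \sigma_Y=\int d\Omega\,\big(|A_1|^2+|A_2|^2\big).\tag{22}$$

Combining the three steps,

$$\boxed{\ \bar\theta=-\frac{\displaystyle\int ds\,q^4\sqrt s\ \sigma_{\rm sk}\,K_2}{\displaystyle2\int ds\,q^2\sqrt s\,\Big[q^2\sigma_ZK_1+\big(2q^2\sigma_Z+\sigma_Y\big)K_2/y\Big]}\ }\tag{23}$$

For large $M$, $\sigma_Y\to4M^2\sigma_b$ and $y\to M/T$. Equation (23) then reduces to Eq. (19), which checks the two calculations against each other.

The Cauchy–Schwarz inequality for $L$ gives $(\boldsymbol\Psi,L\boldsymbol\Psi)\ge\bar\theta\,(\boldsymbol\psi,K\phi)$. For $g=1$ we have $K\phi=\lambda\boldsymbol\psi$. If $\lambda$ has one sign, it follows that

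$$\frac{\int dp\,(p^4/E)f_0\,|\lambda|\,\theta/\bar\theta}{\int dp\,(p^4/E)f_0\,|\lambda|}\ \ge\ 1.\tag{24}$$

The exact angle, averaged with this positive weight, thus has the sign of $\bar\theta$ and at least its magnitude.

### C. Baryon diffusion dependence

We next solve for $\phi$ in the heavy limit. The Euler equation of the meson gas cancels the acceleration against the temperature gradient. The anisotropic part of $p\cdot\partial\ln f_0$ is therefore $\mathbf p\cdot\nabla\alpha+\mathbf p\cdot\varsigma\mathbf p/T$.

In the first equation of (8), the term $K^T\boldsymbol\Psi$ is suppressed by $k^2/MT$. For the remaining term we use $\int d\Omega'\,\sigma_0(\mathbf q'-\mathbf q)=-\sigma_{\rm tr}\mathbf q$. The longitudinal momentum gradient in the rest frame is $(E/M)\,\partial/\partial p$. This gives

$$-E\,F(p)\,\frac{\partial\phi}{\partial p}=\mathbf p\cdot\nabla\alpha+\frac{\mathbf p\cdot\varsigma\mathbf p}{T},\qquad F=I_1[k\sigma_{\rm tr}],\tag{25}$$

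where $F$ is the drag force. The solution regular at $p=0$ is

$$\phi=-\tau_1\frac{\mathbf p\cdot\nabla\alpha}{E}-\tau_2\frac{\mathbf p\cdot\varsigma\mathbf p}{ET},\qquad \tau_j=\frac{E}{p^j}\int_0^p\frac{\tilde p^{\,j}\,d\tilde p}{\tilde E\,F(\tilde p)}.\tag{26}$$

At $p^2\sim MT$, momentum diffusion is formally as large as drag. There it acts as a Laplacian and $\phi$ is a harmonic polynomial, so Eq. (26) still holds.

Inserting Eq. (26) in Eq. (18) and comparing with Eq. (11), we find

$$\mathbf P_{\rm skew}=r_V\,\mathbf P_{\rm chem}+r_\pi\,\mathbf P_{\rm shear},\qquad r_V=2M\theta\tau_1,\qquad r_\pi=4M\theta\tau_2.\tag{27}$$

For slow hyperons $F=p/\tau_p$, with $1/\tau_p=I_0[k^2\sigma_{\rm tr}]/(3MT)$. Then $\tau_1=2\tau_2=\tau_p$, and the two factors coincide:

$$\boxed{\ r=\frac{2M^2\theta}{T}\,D=-M\tau_s\,\frac{I_0[k^2\sigma_{\rm sk}]}{I_0[k^2\sigma_{\rm tr}]}\ }\tag{28}$$

Here $D=T\tau_p/M$ is the hyperon diffusion constant. The initial condition determines $\nabla\alpha$ but does not enter $r$. For $r<-1$ the SHE is reversed relative to Eq. (11), whatever the baryon profile.

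The term to be added to the polarization vector of Ref. [6] is

$$\mathcal S^\mu_{\rm skew}=\frac{1}{2\Phi}\int d\Sigma\cdot p\ \theta\,\epsilon^{\mu\nu\rho\sigma}p_\nu u_\sigma\frac{\partial f}{\partial p^\rho},\qquad \Phi=\int d\Sigma\cdot p\,f.\tag{29}$$

It can be evaluated with the corrections $\delta f_V$ and $\delta f_\pi$ already used there for the spectra. The part of $\delta f_V$ proportional to the net baryon density is a common drift of all species. It is a collision invariant and must be omitted. The mesons' own $\delta f_\pi$ is subleading in the recoil expansion.

At the Navier–Stokes values, these corrections correspond to $\tau_1=C_B/T$ and $\tau_2=C_\eta E/T^2$. Here $C_B$ is the diffusion parameter of Ref. [6], $C_\eta$ is $\eta T$ divided by the enthalpy density, and $\pi^{\mu\nu}=2\eta\nabla^{\langle\mu}u^{\nu\rangle}$. Hence

$$r_V=\frac{2M\theta}{T}\,C_B,\qquad r_\pi=\frac{4ME\,\theta}{T^2}\,C_\eta.\tag{30}$$

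Both $P^z$ and $P^y$ thus acquire a linear dependence on $C_B$, even when the profiles are unaffected by diffusion.

To estimate the size, take a narrow $P_{3/2}$ resonance with amplitude $f_R$ and a small $S$-wave phase $\delta_S$. Then $a=\delta_S/q+2f_R\cos\vartheta$ and $b=f_R\sin\vartheta$. Using $\mathrm{Im}f_R=q|f_R|^2$, we obtain at leading order in $\delta_S$

$$\sigma_{\rm sk}=-2\delta_S\sigma_b,\qquad \sigma_{\rm tr}=\sigma_Z=3\sigma_b,\qquad \sigma_Y=\Big[(E_*+M)^2+\tfrac95(E_*-M)^2\Big]\sigma_b.$$

Equations (23) and (28) become

$$\bar\theta=\frac{\delta_S\,q^2}{3q^2K_1/K_2+\big[6q^2+(E_*+M)^2+\frac95(E_*-M)^2\big]/y},\qquad r=\frac23\,\delta_S\,M\tau_s,\tag{31}$$

with all quantities taken at the resonance. An attractive $S$ wave enhances the SHE and a repulsive one opposes it.

For $\Lambda\pi$ scattering through $\Sigma(1385)$ at $T=150$ MeV, we have $q=0.208$ GeV, $E_*=1.135$ GeV and $K_1/K_2=0.857$. This gives

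$$\bar\theta\simeq0.063\,\delta_S,\qquad r\simeq0.066\,\frac{\tau_s}{\rm fm}\,\frac{\delta_S}{1^\circ}.$$

The phase $\delta_S$ is poorly known. Calculations at the nearby $\Xi$ mass range from about $-7^\circ$ to $+1^\circ$ [20]. With $\tau_s$ of several fm [12], a few degrees give $|r|\sim1$.

For nucleons the phase is measured, with $\delta_S\simeq-15^\circ$ in the isospin-3/2 channel at the $\Delta$ resonance [21]. Equation (31) gives $r\approx-0.8\,\tau_s/{\rm fm}$, which indicates a reversed SHE in a pion gas. This is a rough estimate because the $\Delta$ is broad.

These values refer to the stationary state. For the $\Lambda$, $\tau_p/\tau_s=4MT/(3q^2)\approx5$, so a short hadronic stage will not reach that state and Eq. (17) should be integrated instead. With the shorter relaxation times implied by $C_B=1.2$ and $C_\eta=0.2$, and with $\theta\approx\bar\theta$, Eq. (30) gives $r_V\approx0.02$ and $r_\pi\approx0.06$ per degree of $\delta_S$ at thermal momenta.

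### D. Global polarization

The operator $\mathbf p\times\nabla_p$ generates rotations, so it preserves $E$ and the momentum measure. Integrating Eq. (18) by parts, with $\mathbf v=\mathbf p/E$,

$$\int d^3p\,f\,\mathbf P_{\rm skew}=0,\qquad \int d^3p\,v_i\,fP_{{\rm skew},j}=-\epsilon_{ijl}J_l,\qquad \mathbf J=\int d^3p\,\theta\,\mathbf v f.\tag{32}$$

This is the Dyakonov–Perel relation between spin and particle currents [14], which identifies $\theta$ as the spin Hall angle. The polarization four-vector summed over all emitted hyperons follows:

$$\int\frac{d^3p}{E}\int d\Sigma\cdot p\ fP^\mu_{\rm skew}=\int\epsilon^{\mu\nu\rho\sigma}\,d\Sigma_\nu\,J_\rho\,u_\sigma.\tag{33}$$

Only the dipole part of $f$ contributes to $\mathbf J$, so shear drops out. Diffusion contributes where the surface normal differs from $u^\mu$ and the current has a component along the surface.

The currents of $\Lambda$ and $\overline\Lambda$ are opposite, so Eq. (33) adds to the splitting of their global polarizations. For the measured average, with acceptance cuts and the boost to the hyperon frame, Eq. (29) should be used directly.

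## IV. Conclusion and discussion

We have derived the spin Hall angle of a hyperon in a relativistic meson gas from its phase shifts. The resulting polarization is of first order in gradients and grows with the mean free time. It is the leading SHE in a dilute gas, and it makes the dependence on baryon diffusion explicit.

The term conserves parity. Its tensor structure is even under time reversal, like that of the local-equilibrium SHE. A classification that identifies dissipative terms by their time-reversal parity, as in Ref. [11], therefore does not single it out.

Within the kinetic equation (6), the sum rule (21), the mean angle (23) and the bound (24) are exact for all masses. Equations (17), (18) and (26)–(28) are the leading terms of the recoil expansion.

We have performed no hydrodynamic simulation and have not included inelastic channels or hyperon–nucleon scattering, which matter at 7.7 GeV. We have also not computed side-jump or three-body corrections, which enter at the same order in the density as Eq. (11). With the transport coefficients of Ref. [6], the $\Lambda\pi$ channel alone gives a modest correction whose sign depends on $\delta_S$. Equations (17) and (29) allow its size in real collisions to be determined within existing simulations.
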